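\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\sD}{{\mathcal D}}\newcommand{\sF}{{\mathcal F}}
\newcommand{\sG}{{\mathcal G}}\newcommand{\sH}{{\mathcal H}}
\newcommand{\sK}{{\mathcal K}}\newcommand{\sM}{{\mathcal M}}
\newcommand{\sU}{{\mathcal U}}\newcommand{\sY}{{\mathcal Y}}
\newcommand{\Ga}{\Gamma}\newcommand{\hGa}{\widehat{\Gamma}}
\newcommand{\la}{\lambda}\newcommand{\om}{\omega}
\newcommand{\mat}[1]{\begin{bmatrix}#1\end{bmatrix}}
\newcommand{\ands}{\quad\mbox{and}\quad}
\newcommand{\LDS}{\{A,T',U',R,Q\}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[A short proof of the uniqueness criterion]
{Relaxed commutant lifting: a short proof of the uniqueness criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}


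\subjclass{47A20, 47A57}
\keywords{commutant lifting, unique solution, contractive extensions}

\begin{abstract}
We give a short elementary proof of ter Horst's characterization of the relaxed commutant
lifting problems that have exactly one solution. Sufficiency is an induction on the
coefficients of a solution. Necessity follows because a unique solution satisfies the same
linear identity with every contractive extension of the underlying contraction.
No description of all solutions, no system theory and no function theory is needed.
\end{abstract}

\maketitle

\section*{Introduction}

In this paper we give a new proof of the theorem of S.~ter Horst \cite{tH08} on uniqueness
in relaxed commutant lifting. This generalization of the commutant lifting theory of
Sarason \cite{S67} and Sz.-Nagy and Foias \cite{NF68} is due to Foias, Frazho and Kaashoek
\cite{FFK02}, who proved that a solution always exists. The full solution set was later
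described in \cite{FtHK06a,LT06,FtHK06b,tH07}.

A \emph{data set} $\LDS$ is made up of contractions $A:\sH\to\sH'$ and $T':\sH'\to\sH'$,
a minimal isometric lifting $U'$ of $T'$ acting on $\sK'\supset\sH'$, and operators
$R,Q:\sH_0\to\sH$ with
\begin{equation}\label{data}
T'AR=AQ\ands R^*R\leq Q^*Q.
\end{equation}
The \emph{relaxed commutant lifting problem} asks for the \emph{contractive interpolants},
that is, the contractions $B:\sH\to\sK'$ for which
\begin{equation}\label{rcl}
\Pi_{\sH'}B=A\ands U'BR=BQ.
\end{equation}
(Notation is collected at the end of this introduction.) By \eqref{data}, every
$h\in\sH_0$ satisfies
\begin{align*}
\|D_{T'}ARh\|^2+\|D_ARh\|^2&=\|Rh\|^2-\|T'ARh\|^2\\
&\leq\|Qh\|^2-\|AQh\|^2=\|D_AQh\|^2.
\end{align*}
Hence, as in \cite{FFK02}, the data determine an \emph{underlying contraction}
\begin{equation}\label{omdef}
\om=\mat{\om_1\\\om_2}:\sF=\overline{D_AQ\sH_0}\to\mat{\sD_{T'}\\\sD_A},
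\qquad \om D_AQ=\mat{D_{T'}AR\\D_AR}.
\end{equation}
The result to be proved is the following.

\begin{theorem}[{\cite[Theorem 0.1]{tH08}}]\label{main1}
The data set $\LDS$ has exactly one contractive interpolant if and only if at least one of
the following holds:
\begin{itemize}
\item[\textup{(i)}] $\overline{D_AQ\sH_0}=\sD_A$;
\item[\textup{(ii)}] $\om_1(\Pi_\sF\om_2)^n$ is co-isometric for every integer $n\geq0$.
\end{itemize}
\end{theorem}

For classical commutant lifting the uniqueness question was settled by Ando,
Ceau\c sescu and Foias \cite{ACF77}. In the relaxed setting the sufficiency of (i) goes back
to \cite{FFK02}, and special cases of (ii) were shown to be sufficient in
\cite{FtHK06a,tH07}.

Like \cite{tH08}, we work with the interpolation problem of Frazho, ter Horst and Kaashoek
\cite{FtHK3}. Let $\sU$ and $\sY$ be Hilbert spaces, let $\sF$ be a subspace of $\sU$, and let
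\begin{equation}\label{givenom}
\om=\mat{\om_1\\\om_2}:\sF\to\mat{\sY\\\sU}
\end{equation}
be a contraction. An operator $\Ga:\sU\to\ell^2_+(\sY)$ has the form
$\Ga u=(H_0u,H_1u,\ldots)$, and we call the operators $H_n:\sU\to\sY$ its
\emph{coefficients}. A \emph{solution} of the interpolation problem defined by $\om$ is a
contraction $\Ga$ whose coefficients satisfy
\begin{equation}\label{rec}
H_0|_\sF=\om_1\ands H_{n+1}|_\sF=H_n\om_2\quad(n\geq0).
\end{equation}
This is the $H^2$ interpolation problem of \cite{FtHK3,tH08} written in Taylor
coefficients: for $H(\la)=\sum_n\la^nH_n$, $|\la|<1$, condition \eqref{rec} reads
$H(\la)|_\sF=\om_1+\la H(\la)\om_2$.

\begin{theorem}[{\cite[Theorem 0.2]{tH08}}]\label{main2}
The interpolation problem defined by the contraction \eqref{givenom} has exactly one solution
if and only if at least one of the following holds:
\begin{itemize}
\item[\textup{(i)}] $\sF=\sU$;
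\item[\textup{(ii)}] $M_n:=\om_1(\Pi_\sF\om_2)^n$ is co-isometric for every integer $n\geq0$.
\end{itemize}
\end{theorem}

The operators $M_n\Pi_\sF$ are always the coefficients of a solution, the
\emph{central solution} $\Ga_c$ of \cite{FFK02}. Our argument also yields the second form of
the criterion.

\begin{corollary}[{\cite[Corollary 0.3]{tH08}}]\label{cor}
If $\sF\neq\sU$, then the solution is unique precisely when $\Ga_c\Ga_c^*=I$.
\end{corollary}

The only earlier proof of these results that we know of is the original one. It starts from
a Redheffer description of all solutions, quoted from \cite{tH07} and resting in turn on
\cite{FtHK06b}. A theorem on co-isometric systems shows that the matrix of Redheffer
coefficients is a co-isometry. A choice of the parameter adapted to each point of a small
disc, followed by analytic continuation, shows that uniqueness makes one of the Redheffer
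coefficients vanish.

We dispense with all three steps. For sufficiency, \eqref{rec} determines the $H_n$ one at a
time. For necessity, we use only the solutions $\Ga_W$ generated by contractive extensions
$W$ of $\om$ to $\sU$. The map $W\mapsto\Ga_W$ is nonlinear, but there is no need to analyze
it. Each $\Ga_W$ satisfies $\Ga_W=(I\oplus\Ga_W)W$, so a unique solution $\Ga$ satisfies
\[
\Ga=(I\oplus\Ga)W\quad\mbox{for all contractive extensions $W$ of $\om$.}
\]
Here the right hand side is \emph{linear} in $W$. If $\sF\neq\sU$, varying $W$ gives
$\Ga\Ga^*=I\oplus\Ga\Ga^*$, which forces $\Ga\Ga^*=I$.

What is new is this way of combining ingredients that are themselves known. The solutions
$\Ga_W$ are those given by constant parameters in the Schur representation of
\cite{FtHK06a,FtHK06b}; see \cite[Theorem 0.1]{FtHK3}. Constant parameters of rank one are
also used in \cite{tH08}, and the second identity in \eqref{two} below is the coefficient form
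of the condition $\Phi_{2,1}=0$ found there. The passage from Theorem \ref{main2} to
Theorem \ref{main1} is the reduction of \cite{FFK02,FtHK3}. We prove all that we need of
these facts. The one result used without proof is the textbook model of a minimal isometric
lifting, stated in Section \ref{sec:RCL}.

Three sections follow. Section \ref{sec:ext} constructs the solutions $\Ga_W$,
Section \ref{sec:unique} proves Theorem \ref{main2} and Corollary \ref{cor}, and
Section \ref{sec:RCL} deduces Theorem \ref{main1}.

Finally, we fix notation. Calligraphic capitals are Hilbert spaces of arbitrary dimension,
subspaces are closed, and operators are bounded and linear. The orthogonal projection onto a
subspace $\sM$, with $\sM$ as its target space, is $\Pi_\sM$. For a contraction $C$ we put
$D_C=(I-C^*C)^{1/2}$ and let $\sD_C$ be the closure of its range. We call $C$
\emph{co-isometric} if $CC^*=I$. An isometry $U'$ on $\sK'\supset\sH'$ is a
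\emph{minimal isometric lifting} of $T'$ if $\Pi_{\sH'}U'=T'\Pi_{\sH'}$ and the spaces
$U'^n\sH'$, $n\geq0$, have dense span in $\sK'$. The space $\ell^2_+(\sY)$ consists of the
square summable sequences $(y_0,y_1,\ldots)$ in $\sY$. We identify it with
$\sY\oplus\ell^2_+(\sY)$ by splitting off $y_0$.

\section{Solutions from contractive extensions}\label{sec:ext}

Fix a contraction $\om$ as in \eqref{givenom}. For an operator $\Ga:\sU\to\ell^2_+(\sY)$
with coefficients $H_n$ put $\hGa=I_\sY\oplus\Ga$, that is,
\[
\hGa:\sY\oplus\sU\to\ell^2_+(\sY),\qquad \hGa(y\oplus u)=(y,H_0u,H_1u,\ldots).
\]
Then \eqref{rec} is the single equation
\begin{equation}\label{fix}
\Ga|_\sF=\hGa\om.
\end{equation}

\begin{lemma}\label{lem}
Let $W=\left[\begin{smallmatrix}W_1\\W_2\end{smallmatrix}\right]:\sU\to\sY\oplus\sU$ be a
contraction with $W|_\sF=\om$. Then the operators $W_1W_2^n$, $n\geq0$, are the coefficients
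of a solution $\Ga_W$, and $\Ga_W=\hGa_WW$.
\end{lemma}

\begin{proof}[\bf Proof]
Since $W$ is a contraction,
\[
\|W_1W_2^nu\|^2\leq\|W_2^nu\|^2-\|W_2^{n+1}u\|^2\qquad(u\in\sU,\ n\geq0).
\]
Summing over $n$ shows that $\Ga_W$ is a contraction into $\ell^2_+(\sY)$. By its definition,
$\Ga_Wu=W_1u\oplus\Ga_WW_2u=\hGa_WWu$. Restriction to $\sF$ gives \eqref{fix}.
\end{proof}

The choice $W=\om\Pi_\sF$ gives the coefficients
$\om_1\Pi_\sF(\om_2\Pi_\sF)^n=M_n\Pi_\sF$. So the central solution $\Ga_c$ is indeed a
solution.

\section{Uniqueness of the solution}\label{sec:unique}

We now prove the criterion for the interpolation problem. Put $\sG=\sU\ominus\sF$.

\begin{proof}[\bf Proof of Theorem \ref{main2}]
\emph{Sufficiency.} Assume (i) or (ii), and let $H_0,H_1,\ldots$ be the coefficients of a
solution. Suppose that $H_n|_\sF=M_n$, which is true for $n=0$. Then $H_n|_\sG=0$.
Under (i) this is trivial, and under (ii) it follows from
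\[
I\geq H_nH_n^*=M_nM_n^*+(H_n|_\sG)(H_n|_\sG)^*=I+(H_n|_\sG)(H_n|_\sG)^*.
\]
Thus $H_n=M_n\Pi_\sF$, and \eqref{rec} gives $H_{n+1}|_\sF=M_n\Pi_\sF\om_2=M_{n+1}$.
By induction, the solution is $\Ga_c$.

\emph{Necessity.} Assume that $\Ga=\Ga_c$ is the only solution and that $\sG\neq\{0\}$.
For any contraction $V:\sG\to\sY\oplus\sU$, the operator
$W=\om\Pi_\sF+D_{\om^*}V\Pi_\sG$ extends $\om$, and it is a contraction because
\[
WW^*=\om\om^*+D_{\om^*}VV^*D_{\om^*}\leq\om\om^*+D_{\om^*}^2=I.
\]
By uniqueness, the solution $\Ga_W$ of Lemma \ref{lem} equals $\Ga$. Hence
\[
\Ga=\hGa W=\hGa\om\Pi_\sF+\hGa D_{\om^*}V\Pi_\sG\quad\mbox{for every such $V$.}
\]
Take $V=0$ first, and then let $V$ vary. As $\sG\neq\{0\}$, each vector of $\sY\oplus\sU$
lies in the range of some $V$ of rank one. We obtain
\begin{equation}\label{two}
\Ga=\hGa\om\Pi_\sF\ands\hGa D_{\om^*}=0.
\end{equation}
Since $\om\om^*=I-D_{\om^*}^2$, it follows that
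\begin{equation}\label{self}
\Ga\Ga^*=\hGa\om\om^*\hGa^*=\hGa\hGa^*=\mat{I_\sY&0\\0&\Ga\Ga^*}.
\end{equation}
The block matrix of $\Ga\Ga^*$ is $[M_iM_j^*]_{i,j\geq0}$. By \eqref{self}, its row and
column of index $0$ are those of the identity matrix, and its $(i+1,j+1)$ entry equals its
$(i,j)$ entry. Therefore $\Ga\Ga^*=I$, and the diagonal entries give (ii).
\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{cor}]
We have just seen that uniqueness implies $\Ga_c\Ga_c^*=I$ when $\sF\neq\sU$, that this
identity implies (ii), and that (ii) implies uniqueness.
\end{proof}

The same proof locates the first coefficient at which uniqueness fails. This refinement is
not needed for Theorem \ref{main1}.

\begin{proposition}
Let $\sF\neq\sU$ and $N\geq0$. All solutions have the same coefficients $H_0,\ldots,H_N$
if and only if $M_0,\ldots,M_N$ are co-isometric.
\end{proposition}

\begin{proof}[\bf Proof]
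For the ``if'' part, stop the induction above at $N$. For the converse, let $P$ be the
orthogonal projection on $\ell^2_+(\sY)$ that keeps the coordinates $0,\ldots,N$. Every
contractive extension $W$ of $\om$ satisfies $P\Ga_W=P\Ga_c$ and $P\hGa_W=P\hGa_c$, so that
$P\Ga_c=P\hGa_cW$. As above, this gives $P\Ga_c\Ga_c^*P=P(I_\sY\oplus\Ga_c\Ga_c^*)P$.
On the diagonal we read off $M_0M_0^*=I$ and $M_nM_n^*=M_{n-1}M_{n-1}^*$ for
$1\leq n\leq N$.
\end{proof}

\section{Back to relaxed commutant lifting}\label{sec:RCL}

It remains to match contractive interpolants with solutions. We use the
Sz.-Nagy--Sch\"affer model (see \cite[Chapter I]{NF70} or \cite[Section 1]{FtHK06a}):
if $U'$ on $\sK'$ is a minimal isometric lifting of $T'$, then there is a unitary operator
from $\sK'$ onto $\sH'\oplus\ell^2_+(\sD_{T'})$ that fixes each vector of $\sH'$ and
transforms $U'$ into the operator
\begin{equation}\label{model}
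h'\oplus(y_0,y_1,\ldots)\mapsto T'h'\oplus(D_{T'}h',y_0,y_1,\ldots).
\end{equation}

\begin{proof}[\bf Proof of Theorem \ref{main1}]
Composition with this unitary operator preserves contractivity and \eqref{rcl}, so we may
take $U'$ to be \eqref{model}. Let $\sU=\sD_A$ and $\sY=\sD_{T'}$, and let $\om$ be given by
\eqref{omdef}.

An operator $B$ with $\Pi_{\sH'}B=A$ has the form $Bh=Ah\oplus Xh$ with
$X:\sH\to\ell^2_+(\sY)$. It is a contraction exactly when $\|Xh\|\leq\|D_Ah\|$ for all
$h\in\sH$, that is, when $X=\Ga D_A$ for a contraction $\Ga:\sU\to\ell^2_+(\sY)$. Since
$D_A\sH$ is dense in $\sU$, the operators $B$ and $\Ga$ determine each other. For
$h\in\sH_0$ we have
\begin{align*}
U'BRh&=T'ARh\oplus\hGa(D_{T'}ARh\oplus D_ARh)=AQh\oplus\hGa\om D_AQh,\\
BQh&=AQh\oplus\Ga D_AQh.
\end{align*}
As $D_AQ\sH_0$ is dense in $\sF$, the relation $U'BR=BQ$ is equivalent to \eqref{fix}.
Thus $\Ga\mapsto B$ is a bijection from the solutions onto the contractive interpolants, and
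Theorem \ref{main2} completes the proof.
\end{proof}

\end{document}
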